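\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\hatF}{\widehat{F}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bdry}{\partial}

\begin{document}
\title{Bridge number and tunnel number after non-integral Dehn surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a hyperbolic manifold obtained by non-integral surgery on a hyperbolic knot in $S^3$, and let $K$ be the dual knot. With respect to any genus $g$ Heegaard splitting of $M$, we show that $K$ has a Morse position meeting each level at most $1082(g-1)$ times, and that its bridge number is at most $541(g-1)^2$. The bridge number is at most $541(g-1)$ if the splitting is strongly irreducible or the slope is not a boundary slope. We also show that the tunnel number of an arbitrary knot in $S^3$ is bounded linearly by the Heegaard genus of any of its non-integral surgeries. These results sharpen a theorem of Baker, Gordon and Luecke and prove the non-integral case of their conjecture on tunnel number.
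\end{abstract}
\maketitle

\section{Introduction}

Let $K'$ be a knot in $S^3$ with exterior $X$. Let $M=K'(p/q)$, with $q>0$, and let $K\subset M$ be the core of the surgery solid torus. A Heegaard surface $S$ of $M$ determines a height function, and the bridge number $br_S(K)$ is the least number of maxima of $K$ in a Morse position. A level is \emph{thick} if the nearest critical point of $K$ below it is a minimum and the nearest above it is a maximum. It is \emph{thin} if the reverse holds.

Baker, Gordon and Luecke ask whether $br_S(K)$ is bounded in terms of the genus $g$ of $S$ \cite[Question 1]{BGL}. For $q=1$ it is not \cite{BGL3}. For $q\ge2$ and $K'$ hyperbolic they prove the following \cite[Theorem 8.1]{BGL}. If $S$ is strongly irreducible, and $M$ is neither toroidal nor Seifert fibered, then a thick level of a thin position meets $K$ at most $2w_0(g)$ times, where
\[ w_0(g)=10581(g-1)+394 . \]
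To deduce that $br_S(K)\le w_0(g)$ they also need a hypothesis on boundary slopes \cite[Corollary 1.1]{BGL}. They expect both this hypothesis and strong irreducibility to be unnecessary. Better bounds are known when $g=2$ and $q\ge3$ \cite{BGL2}, when $q$ is large compared with $g$ \cite{Ri}, and for knots of large bridge distance \cite{BCJTT}.

We bound the bridge number with neither hypothesis, and with the smaller function
\[ w(g)=541(g-1). \]

\begin{thm}\label{thm:main}
Let $K'$ be a hyperbolic knot in $S^3$, let $q\ge2$, and suppose that $M=K'(p/q)$ is hyperbolic. Let $S$ be any Heegaard surface of $M$, of genus $g$. Put $\ell=1$ if $S$ is strongly irreducible or $p/q$ is not a boundary slope, and $\ell=g-1$ otherwise. Then $K$ has a Morse position with respect to $S$ in which
\begin{enumerate}
\item every level meets $K$ at most $2w(g)$ times; and
\item there are at most $\ell$ thick levels.
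\end{enumerate}
In particular $br_S(K)\le \ell\, w(g)$.
\end{thm}

\begin{cor}
In this situation, every level of every thin position of $K$ meets $K$ at most $2\sqrt{\ell}\,w(g)$ times.
\end{cor}

\begin{proof}
The position in Theorem~\ref{thm:main} has width at most $2\ell w(g)^2$. A position with a level of $2m$ points has width at least $2m^2$.
\end{proof}

The main new ingredient is the following. For a surface with the fewest boundary components among those of its slope, it goes back to the proof of \cite[Theorem 2.0.3]{CGLS}; see also \cite{KO} for surfaces with two boundary components.

\begin{thm}\label{thm:cap}
Let $K'$ be a hyperbolic knot in $S^3$ and let $q\ge2$. Every connected, orientable, essential surface in $X$ with boundary slope $p/q$ caps off to an incompressible surface in $M$.
\end{thm}

\begin{cor}\label{cor:thinbridge}
Let $K'$ be hyperbolic and $q\ge 2$. Every thin position of $K$ with respect to a strongly irreducible Heegaard surface of $M$ is a bridge position.
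\end{cor}

So for atoroidal $M$ the boundary slope hypothesis of \cite[Corollary 1.1]{BGL} is redundant, as conjectured in \cite[Remark 1.5]{BGL}.

Conjecture 1.11 of \cite{BGL} says that the tunnel number $t(K')$ is bounded in terms of the Heegaard genus of any non-trivial surgery on $K'$. We prove this for all non-integral surgeries, with no hypothesis on the knot or on boundary slopes.

\begin{thm}\label{thm:tunnel}
There is a constant $C$ such that $t(K')\le C\,g(K'(p/q))$ for every knot $K'$ in $S^3$ and every slope $p/q$ with $q\ge2$.
\end{thm}

\begin{remark}
One would like a linear bound on $br_S(K)$ for all $K'$, all $q\ge 2$ and all $S$. We fall short of this in two ways. First, our bound is quadratic when $S$ is weakly reducible and $p/q$ is a boundary slope. Second, Theorem~\ref{thm:main} assumes that $K'$ and $M$ are hyperbolic. For hyperbolic $K'$, the manifold $M$ is hyperbolic unless $K'$ is an Eudave-Mu\~noz knot \cite{GL04} or $M$ is a small Seifert fibered space, which conjecturally never happens. In those two cases \cite{BGL} bounds the bridge number for some genus $2$ splitting, and we do not improve on that. The integral case of the conjecture on tunnel number remains open, and we do not expect the constant $541$ to be sharp.
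\end{remark}

Except in \S\ref{sec:tunnel}, $K'$ is hyperbolic and $q\ge2$. Then $M$ is irreducible \cite{GL87} and is not a lens space or $S^3$ \cite{CGLS}. Its first homology is finite, so closed orientable surfaces in $M$ separate. Numbered references to \cite{BGL} are to the arXiv version.

\subsection{Overview of the proof of Theorem~\ref{thm:main}}
In \S\ref{sec:essential} we prove Theorem~\ref{thm:cap} and use it to rule out thin levels. In \S\ref{sec:graphs} we untelescope $S$ and position $K$ with respect to the pieces. This reduces the theorem to a bound on $|K\cap\hatF|$ for a single surface $\hatF$, which is Theorem~\ref{thm:estimate}.

Sections~\ref{sec:esc}--\ref{sec:proof} prove that bound by the plan of \cite{BGL}. From that paper we take the great web, the three types of trigon, gnarls, the thinning disk, and the final comparison of covered and uncovered labels. The unfurling move is due to Baker \cite{Ba}. The main simplification is in \S\ref{sec:trigons}, where Euler characteristic counts replace the case analysis of \cite[\S6]{BGL}. Theorem~\ref{thm:tunnel} is proved in \S\ref{sec:tunnel}.

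\section{Essential surfaces of non-integral slope}\label{sec:essential}

For a closed surface $\hatF\subset M$ transverse to $K$, write $F=\hatF\cap X$. Call $\hatF$ \emph{$K$--incompressible} if it has no sphere component and $F$ is incompressible in $X$. There is no essential planar surface of slope $p/q$ in $X$ \cite{GL87}. So Theorem~\ref{thm:cap} says that a connected $K$--incompressible surface which meets $K$ is incompressible in $M$.

\begin{lemma}\label{lem:closed}
Let $\hatF$ be $K$--incompressible and meet $K$. Then every closed incompressible surface $P\subset X$ disjoint from $F$ is incompressible in $M$.
\end{lemma}

\begin{proof}
We may take $P$ connected. It misses $F$, so it is not boundary parallel. It compresses in $S^3$. Suppose it also compresses in $M$. The two filling slopes have distance $q\ge2$, so by \cite{Wu2} an incompressible annulus $A$ runs from $P$ to $\bdry X$. By \cite[Theorem 2.4.3]{CGLS}, $P$ stays incompressible in every filling at distance at least $2$ from the slope of $A$. Hence that slope is not $p/q$. So $A$ meets $F$ in arcs with both ends on $\bdry X$, and an outermost one gives a $\bdry$--compression of the essential surface $F$, a contradiction.
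\end{proof}

We use the handle addition theorem in the following form \cite{Wu1}. Let $\Sigma$ be a surface in the boundary of a $3$--manifold and $m\subset\Sigma$ a simple closed curve. If $\Sigma$ is compressible and $\Sigma-m$ is not, then attaching a $2$--handle along $m$ turns $\Sigma$ into an incompressible surface.

Let $W\subset M$ be a compact submanifold whose boundary is $K$--incompressible and meets $K$. Let $k_1,\dots,k_r$ be the arcs of $K\cap W$. For $I\subset\{1,\dots,r\}$, let $Y_I$ be the exterior in $W$ of the arcs $k_i$ with $i\in I$, and put $F_I=\bdry W\cap Y_I$.

\begin{lemma}\label{lem:tube}
\begin{enumerate}
\item Let $\Sigma$ be a connected incompressible surface of positive genus in $Y_I$, closed or bounded by meridians, with capped-off surface $\widehat\Sigma$. Then the interior of $W$ contains a connected $K$--incompressible surface which meets $K$ no more often than $\widehat\Sigma$ does, and which compresses in $M$ if and only if $\widehat\Sigma$ does.
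\item If some $F_I$ is compressible in $Y_I$, then the interior of $W$ contains a connected $K$--incompressible surface which compresses in $M$ and meets $K$ at most $2r-2$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose a disk $D\subset W\cap X$ compresses $\Sigma\cap X$. Then $\bdry D$ bounds a disk in $\Sigma$, and that disk meets $K$. Replace it by $D$. This lowers the number of intersections with $K$, and does not affect $\pi_1$--injectivity in $Y_I$ or in $M$. Eventually $\Sigma\cap X$ is incompressible in $W\cap X$. It is then incompressible in $X$, because $\bdry W\cap X$ is.

(2) The surface $F_{\{1,\dots,r\}}$ is incompressible. So there are $I$ and $j\in I$ such that $F_I$ is incompressible in $Y_I$ while $F_{I-\{j\}}$ compresses in $Y_{I-\{j\}}$. Let $\Sigma\subset\bdry Y_I$ be the union of $F_I$ and the tube around $k_j$, and let $m$ be the core of the tube. Then $\Sigma-m$ is incompressible, and attaching a $2$--handle along $m$ produces the compressible surface $F_{I-\{j\}}$. By the handle addition theorem, $\Sigma$ is incompressible in $Y_I$.

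Push the component of $\Sigma$ containing the tube into $Y_I$ and cap it off. It meets $K$ at most $2r-2$ times. It compresses in $M$ along $m$, which is essential since $\bdry W$ has no sphere components. Now apply (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Suppose the theorem fails, and take a counterexample $\hatF$ that meets $K$ in the fewest points, say $2r$. Let $W$ be a side to which $\hatF$ compresses. Then $F_\emptyset$ is compressible, so Lemma~\ref{lem:tube}(2) gives a $K$--incompressible surface, disjoint from $\hatF$, which compresses in $M$ and meets $K$ fewer than $2r$ times. If it meets $K$, this contradicts minimality. If not, it contradicts Lemma~\ref{lem:closed}.
\end{proof}

\begin{prop}\label{prop:product}
Suppose that $W$ as above is the product of a closed connected surface and an interval. Then $K\cap W$ is isotopic to a union of vertical arcs.
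\end{prop}

\begin{proof}
By Theorem~\ref{thm:cap} and Lemmas~\ref{lem:closed} and \ref{lem:tube}, every $F_I$ is incompressible in $Y_I$. For the same reason every closed incompressible surface in any $Y_I$ is incompressible in $M$, and so is horizontal in $W$.

Suppose $k_j$ has both ends on one component $\hatF_1$ of $\bdry W$. Compressing the tubed boundary component of $Y_{\{j\}}$ maximally leaves a horizontal surface, so $Y_{\{j\}}$ is a compression body. The resulting Heegaard splitting of $W$ is stabilized \cite{ST1}. The only non-separating disk in a neighborhood of $\hatF_1\cup k_j$ is the meridian disk of $k_j$. Hence a disk in $Y_{\{j\}}$ meets that meridian once, and so $F_{\{j\}}$ is compressible, a contradiction.

Thus every $k_j$ joins the two ends of $W$. For $I\ne\emptyset$ the manifold $Y_I$ is irreducible, has connected boundary, and contains no closed incompressible surface, so it is a handlebody. By Frohman's unknotting lemma \cite{Fr}, a system of spanning arcs in such a product is vertical if every non-empty subsystem has handlebody exterior.
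\end{proof}

\begin{defn}
To \emph{flatten} disjoint subarcs of $K$ with endpoints on a surface $P$ is to replace them by disjoint arcs in $P$, with interiors missing the rest of $K$, in such a way that the new knot is isotopic to $K$.
\end{defn}

We will twice use the following consequence of \cite{CG}. If a strongly irreducible Heegaard surface is compressed, at least once, to one side, then the result bounds on the other side an irreducible manifold in which it is incompressible. Here spheres are capped off.

\begin{prop}\label{prop:thin}
Let $N\subset M$ be a submanifold whose boundary, possibly empty, is incompressible and $K$--incompressible. Let $P$ be a strongly irreducible Heegaard surface of $N$ that meets $K$. Suppose that no arc of $K-P$ can be flattened onto $P$. Then one of the two compression bodies meets $K$ only in vertical arcs. In particular $\bdry N\neq\emptyset$.
\end{prop}

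\begin{proof}
Compress $P\cap X$ maximally in $X$, using disks in $N$, and call the capped-off result $P^*$. No component of $P^*\cap X$ is a boundary parallel annulus, since an innermost one would let us flatten an arc. No component is an essential planar surface. So no sphere of $P^*$ meets $K$, and therefore every compression was along a curve essential in the capped-off surface.

By Theorem~\ref{thm:cap} and Lemma~\ref{lem:closed}, the components of $P^*$ other than spheres are incompressible in $M$. So some compression took place, and by \cite{CG} they all went into the same compression body $V$. It follows that $V$ is obtained from balls missing $K$ and from product regions between $P^*$ and $\bdry_-V$ by adding $1$--handles that miss $K$. Apply Proposition~\ref{prop:product} to the product regions that $K$ meets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thinbridge}]
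Flattening an arc onto a thin level would reduce the width. So by Proposition~\ref{prop:thin}, with $N=M$, there are no thin levels.
\end{proof}

\section{Thin position and fat vertexed graphs}\label{sec:graphs}

From here through \S\ref{sec:proof}, $M$ is hyperbolic. So it contains no Klein bottle, and every torus in $M$ bounds a solid torus or lies in a ball. We write $e(\Sigma)=-\chi(\Sigma)$.

\begin{lemma}\label{lem:ball}
Let $V\subset M$ be a submanifold bounded by a torus. Suppose $\pi_1(V)$ is
\[ \langle x,y\mid x^n=y^m\rangle\ \ (n,m\ge2)\qquad\text{or}\qquad \langle x,y\mid (y^2x^2)^2=x^3\rangle . \]
Then $V$ lies in a ball.
\end{lemma}

\begin{proof}
The group $\pi_1(M)$ is torsion-free and not cyclic, and centralizers of its non-trivial elements are cyclic. So a group of the first kind has cyclic image in it. The second group is obtained from the trefoil group $\langle x,y^2\rangle$ by adjoining a square root of a meridian. It is therefore not cyclic, but it too has cyclic image.

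Thus $V$ is not a solid torus, and $\pi_1(V)\to\pi_1(M)$ is not onto. The latter shows that $M-V$ is neither a solid torus nor contained in a ball. Hence $V$ lies in a ball.
\end{proof}

\subsection{Minimal positions}\label{sec:positions}
It suffices to prove Theorem~\ref{thm:main} for unstabilized $S$, since we may stabilize away from $K$. By \cite{ST2}, $S$ is then an amalgamation of strongly irreducible Heegaard surfaces $H_i$ of the pieces $M_1,\dots,M_n$ into which an incompressible surface $\calF$ cuts $M$. If $S$ is strongly irreducible we take $\calF=\emptyset$.

No $H_i$ bounds a trivial compression body, and the pieces are numbered so that each component of $\bdry_+M_i$ lies in $\bdry_-M_j$ for some $j>i$. We have
\[ \sum_i\big(e(H_i)-e(\bdry_-M_i)\big)=2g-2 . \]
Each term is at least $2$, so $n\le g-1$. Also $e(\bdry_\pm M_i)\le e(H_i)$.

A \emph{position} consists of a knot isotopic to $K$ and transverse to $\calF$, together with a height function on each $M_i$, coming from $H_i$, for which the knot is Morse. Fix a position that minimizes, in lexicographic order:
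\begin{itemize}
\item the number $|K\cap\calF|$;
\item the number of critical points of $K$;
\item the number of pairs consisting of a minimum and a higher maximum in the same piece.
\end{itemize}
Then $\calF$ is $K$--incompressible.

\begin{defn}
A connected surface $\hatF\subset M$ of genus at least $2$ is \emph{tight} if the following hold.
\begin{enumerate}
\item[(T1)] There is a level sphere $\widehat Q$ of a thin position of $K'$ such that every arc of $F\cap Q$ is essential in both $F$ and $Q=\widehat Q\cap X$, and no circle of $F\cap Q$ is inessential in both.
\item[(T2)] One cannot flatten onto $\hatF$ one or two subarcs of $K$ which together meet both sides of $\hatF$.
\item[(T3)] An essential curve on $\hatF$ that lies in a ball of $M$ bounds a disk on one side of $\hatF$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:tight}
Every component of $\calF$ that meets $K$ is tight. Every thick level in a piece $M_i$ that meets $K$ at least $4$ times can be chosen, between the same two critical points, to be tight. No $M_i$ contains a thin level.
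\end{lemma}

\begin{proof}
For a component of $\calF$, (T1) is \cite[Lemma 4.4]{Ga}, (T2) follows from the minimality of $|K\cap\calF|$, and (T3) follows from incompressibility.

Let $P$ be any regular level in $M_i$, and suppose that subarcs are flattened onto it. Push each new arc slightly off $P$, so that it has at most one critical point. If a discarded arc met $\calF$, or had more than one critical point, then the complexity has dropped. Otherwise we have moved maxima down to just below $P$, or minima up to just above $P$. If we have done both, or if $P$ is a thin level, the third complexity has dropped.

This proves (T2) for $P$. It also shows that Proposition~\ref{prop:thin} applies to a thin level. We could then choose the height function on one side of that level so that $K$ is monotone there, removing critical points. So there are no thin levels.

For a thick level, (T1) is \cite[Theorem 6.2]{Ri}, used as in \cite[Lemma 2.3]{BGL}. That theorem is stated for a Heegaard surface of the whole manifold. Its proof, however, takes place in the chosen slab of levels, and uses thinness only to exclude disjoint high and low disks at one level. Such disks are excluded here by (T2).

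For (T3), let $a\subset H_i$ be an essential curve bounding no disk in either compression body. If $H_i-a$ is compressible, compress it maximally to one side. By \cite{CG}, in either case $a$ lies on a closed surface $H'$ such that $H'-a$ is incompressible in $M-a$ and $M-H'$ is irreducible. Hence $M-a$ is irreducible, and $a$ does not lie in a ball.
\end{proof}

\subsection{The great web}\label{sec:web}
Fix a tight surface $\hatF$. Put $e=e(\hatF)$ and $t=|K\cap\hatF|$, and assume $t>e$. The arcs of $F\cap Q$ are the edges of fat vertexed graphs $G_F\subset\hatF$ and $G_Q\subset\widehat Q$. The vertices of $G_F$ are the \emph{labels} of $G_Q$. We number them along $K$ by the half-integers modulo $t$. The arcs of $K-\hatF$ are then numbered by the integers modulo $t$, and the parity of an arc records its side of $\hatF$.

We take two facts from \cite{BGL}; the first rests on the web theorem of Gordon and Luecke \cite[Theorem 6.1]{Go}. Their proofs use only (T1), the inequality $q\ge 2$, and the absence of lens space summands in $S^3$ and $M$.

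\begin{prop}[{\cite[Proposition 2.9 and Corollary 2.22]{BGL}}]\label{prop:web}
There is a subgraph $\Lambda$ of $G_Q$, with all vertices parallel, such that all but at most $(t+e)/4$ labels $x$ have an $x$--bigon or $x$--trigon in $\Lambda$. Every circle of $F\cap Q$ in a disk face of $G_Q$ is essential in $\hatF$.
\end{prop}

Here an \emph{$x$--bigon} or \emph{$x$--trigon} is a disk face, with two or three sides, of the subgraph formed by the edges of $\Lambda$ that carry the label $x$. Each circle in the proposition bounds a disk in $M$, and so lies in a ball.

The corners of such a face lie along arcs of $\bdry Q$, which we call its \emph{strands} $\kappa_i$. They run parallel to $K$ on $\bdry X$ and cut the vertices of $G_F$ into \emph{sectors}. Since the vertices of $\Lambda$ are parallel, a normal to $Q$ points the same way around $K$ along all the strands. This gives each edge a $+$ side and a $-$ side in $\hatF$, with the following property.

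\smallskip
\noindent\textbf{Side Rule.} \emph{At every vertex, the sector running from one strand to the next lies on the $+$ side of the edge at the first strand and on the $-$ side of the edge at the second.}
\smallskip

For a trigon we choose the normal so that the cyclic order is $\kappa_1,\kappa_2,\kappa_3$.

An $x$--trigon consists of a central trigon of $G_Q$ and three \emph{arms} of parallel edges. The corners of the central trigon are integers $c_1,c_2,c_3\in(x,x+t)$ of the same parity. The edges of arm $i$ join the label $c_i+s$ on $\kappa_i$ to the label $c_{i+1}-s$ on $\kappa_{i+1}$, for $s=\frac12,\frac32,\dots$, until one of these labels reaches $x$ or $x+t$.

Enlarge the interval $[\min c_i,\max c_i]$ by $\rho$ labels at each end, stopping when $x$ is first included, and call the result $J$. By parity, $J$ has at most $t$ labels. Keep only the edges with both labels in $J$. We call what remains a \emph{trigon} $\sigma$ of \emph{radius} $\rho$, and use the same name when $\rho$ is decreased. It consists of a disk $\Delta_\sigma\subset Q$, an interval $J_\sigma$, and a graph $\Gamma_\sigma\subset G_F$ whose vertices are the labels in $J_\sigma$.

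If $c_1=c_2=c_3$, then $\sigma$ is an \emph{extended Scharlemann cycle} of length $3$. An $x$--bigon is an extended Scharlemann cycle of length $2$, whose interval has $x$ as an endpoint. In what follows, extended Scharlemann cycles have length $n=2$ or $3$ and at most $t$ labels.

\section{Extended Scharlemann cycles of length $2$ and $3$}\label{sec:esc}

An extended Scharlemann cycle $\sigma$ has a center $c$. Its graph $\Gamma_\sigma$ is a disjoint union of \emph{layers}. The layer of depth $s$ has vertices $c\pm s$, joined by one edge from each of the $n$ arms. Extending the corners of $\Delta_\sigma$ radially to $K$ gives a $2$--complex $\Theta_\sigma$. When $n=2$ this is a M\"obius band.

By the Side Rule, a layer with $n=3$ has a pair of pants as its neighborhood. If it lies in an annulus, two of its edges bound a \emph{disk of parallelism}. We call a layer \emph{annular} if it lies in an annulus, and refer to the core of the annulus as its \emph{core}.

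\begin{lemma}\label{lem:layers}
\begin{enumerate}
\item No layer lies in a disk in $\hatF$.
\item The core of an annular layer does not lie in a ball.
\item If $n=3$, the disks of parallelism of all annular layers of $\sigma$ are bounded by edges from the same two arms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the innermost such layer. A neighborhood of the disk and of the part of $\Theta_\sigma$ inside that layer is a punctured lens space \cite[Lemma 2.20]{BGL}.

(2) Let $a$ be the core. Thicken the part of $\Theta_\sigma$ inside the layer, together with the disk of parallelism if $n=3$. This gives a solid torus $R$ whose boundary meets $\hatF$ in an annulus around the layer, and $a$ winds $n$ times around $R$ \cite[Lemma 4.13]{BGL}. So surgery on $a$ with the framing of $\hatF$ has a lens space summand. If $a$ lay in a ball, then by (T3) this surgery would be $M\#(S^1\times S^2)$, which has none.

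(3) Otherwise two arms, together with a disk of parallelism, form a disk bounded by the core of another layer. This contradicts (2).
\end{proof}

By (2), no circle of $F\cap Q$ in a disk face of $G_Q$ lies in a disk of $\hatF$, or in an annulus of $\hatF$ containing a layer. We use this without comment to see that the surfaces built below are embedded. We keep the name $R$ for the solid torus in the proof of (2).

\begin{lemma}[{cf.\ \cite[Corollary 7.9]{BGL}}]\label{lem:three}
Let $E\subset\hatF$ be a disk bounded by two edges of a trigon, whose corners are two different sectors among the three cut out by the strands. If $E$ has a vertex in its interior, then it has at least three.
\end{lemma}

\begin{proof}
Let $u=|\bdry Q|$. Each vertex has valence $qu$, and fewer than $qu$ edges enter $E$ from its corners. There are no trivial loops, so $E$ cannot contain just one vertex.

The graph $G_F$ has no family of more than $u$ parallel edges. Such a family would contain a Scharlemann cycle, which is impossible in $S^3$, or would make $X$ cabled \cite[\S5]{GLi}. Suppose $E$ contains just two vertices. A loop at one would enclose the other, and force $qu$ parallel edges between them. So there are no loops, and at most $u$ edges join the two. Then at least $2(q-1)u\ge qu$ edges run to the corners of $E$, a contradiction.
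\end{proof}

\begin{lemma}\label{lem:mixed}
Let $\sigma$ and $\tau$ be extended Scharlemann cycles such that no layer of $\sigma$ has the same two vertices as a layer of $\tau$. Then no annular layer of $\sigma$ has its core isotopic in $\hatF$ to the core of an annular layer of $\tau$.
\end{lemma}

\begin{proof}
Suppose layers $L$ of $\sigma$ and $L'$ of $\tau$ have a common core $a$. Take each to be innermost with this core, and discard the layers beyond them.

We first make $\Theta_\sigma$ and $\Theta_\tau$ disjoint. Each component of $J_\sigma\cap J_\tau$ contains an endpoint of one of the intervals, say a vertex $y$ of $L'$. Let $L''$ be the layer of $\sigma$ through $y$. Every cycle in $L'$ is trivial or isotopic to $a$, so it can be isotoped off $L''$. Since $y$ is the only common vertex, all edges of $L'$ must leave $y$ in a single sector of $L''$. So over this component of $J_\sigma\cap J_\tau$ the strands of $\tau$ lie in one sector of the strands of $\sigma$, and the two complexes can be pushed apart near $K$.

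The annulus between $L$ and $L'$ now contains no other layer of either. Its neighborhood, together with the two solid tori $R$, is a union of two solid tori along an annulus that winds at least twice around each. By Lemma~\ref{lem:ball} it lies in a ball. This contradicts Lemma~\ref{lem:layers}(2).
\end{proof}

A \emph{class} of $\sigma$ is the set of all its annular layers with a given core, up to isotopy. List them as $L_1,\dots,L_m$ in their order on $\hatF$. The $k$th \emph{gap} is the open annulus between $L_k$ and $L_{k+1}$, together with the open disk of parallelism of $L_k$ if $n=3$. A gap is \emph{empty} if it contains no vertex.

\begin{lemma}[{cf.\ \cite[Lemmas 5.5 and 5.9]{BGL}}]\label{lem:gaps}
No gap contains exactly one vertex, and no two consecutive gaps are both empty.
\end{lemma}

\begin{proof}
Consider the $k$th gap, and let $i<j$ be the depths of its two layers. Choose the two arms that form the essential cycle of $L_{k+1}$ facing the gap. By Lemma~\ref{lem:layers}(3) they also form an essential cycle in $L_k$. The two cycles cobound an annulus $A\subset\Theta_\sigma$ and an annulus $B\subset\hatF$. The vertices inside $B$ are those of the gap, except perhaps those in the disk of parallelism.

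The union $T=A\cup B$ is a torus. It does not lie in a ball, so it bounds a solid torus. The knot meets $A$ in two spanning arcs $k_+$ and $k_-$. It crosses $T$ along both if $j-i$ is even, and along neither if $j-i$ is odd. So $B$ contains an even number of vertices. With Lemma~\ref{lem:three}, this gives the first statement.

Now suppose that the gap is empty. Let $\beta_\pm\subset B$ be disjoint spanning arcs with the same ends as $k_\pm$.

\smallskip
\noindent\textbf{Case I:} $j-i$ is even. A Dehn twist along $T$ in the direction of $k_+\cup\beta_+$ replaces $k_\pm$ by $\beta_\pm$. Since $T$ bounds a solid torus, the twist is isotopic to the identity. This is Baker's unfurling move, and it contradicts (T2).

\smallskip
\noindent\textbf{Case II:} $j-i$ is odd. Let $U$ be the side of $T$ whose interior misses $K$. The solid torus $R$ of the inner layer lies on the other side. It meets $U$ in an annulus whose core is the core $a$ of the layers.

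Suppose $U$ is not a solid torus. Then $T$ is incompressible in $U$, and its other side is a solid torus $U'$. Push $K$ into $U'$. As $X$ is hyperbolic, $K$ is the core of $U'$. The annulus $\bdry R-U$ splits $U'$ into $R$ and another solid torus, in which $a$ must be a longitude. So $a$ winds $n$ times around $U'$. Since $n\le3$, some longitude of $U'$ meets $a$ once. Hence $K$ is isotopic to $k_+\cup\beta$ for a spanning arc $\beta$ of $B$. This flattens $K-k_+$, contradicting (T2).

So $U$ is a solid torus. By Lemma~\ref{lem:layers}(2), $a$ is not a meridian of $U$. By Lemma~\ref{lem:ball} applied to $U\cup R$, it does not wind more than once around $U$. Thus $A$ is parallel to $B$ through $U$, and $k_\pm$ can be flattened through $U$. By (T2), $j=i+1$.

\smallskip
If two consecutive gaps are empty, their layers therefore have depths $j-1,j,j+1$. The two solid tori $U$ have disjoint interiors and abut $\hatF$ from opposite sides. Flatten $k_+$ through one and $k_-$ through the other, keeping the new arcs out of the disk of parallelism of the middle layer. This contradicts (T2).
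\end{proof}

\section{Trigons of Types I, II and III}\label{sec:trigons}

Let $\sigma$ be a trigon whose central corners are not all equal. After translating the labels, and perhaps reversing $K$, we have $0\le m\le d-m$ and one of the following:
\[
(c_1,c_2,c_3)=
\begin{cases}
(0,d,m),\ m>0 & \text{(Type I)},\\
(0,m,d),\ m>0 & \text{(Type II)},\\
(0,0,d) \text{ and } m=0 & \text{(Type III)}.
\end{cases}
\]
If $c_i<c_{i+1}$, arm $i$ contains an extended Scharlemann cycle of length $2$ with interval $[c_i,c_{i+1}]$. Its layers are essential curves, called \emph{trunks}, and the trunks cover the labels in $[0,d]$.

The rest of $\Gamma_\sigma$ is built by adding, for $s=\frac12,\dots,\rho-\frac12$ in turn, a path $P_s$ with one edge from each arm and with vertices
\[ m-s,\quad d+s,\quad -s,\quad m+s . \]
The vertices $d+s$ and $-s$ are new. So $\chi(\Gamma_\sigma)=-\rho$, and every component of $\Gamma_\sigma$ contains a trunk. Put
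\[ \delta(\sigma)=\rho-(\text{number of disk components of }\hatF-\Gamma_\sigma). \]
This is minus the Euler characteristic of a neighborhood of $\Gamma_\sigma$ with the complementary disks filled in. It does not decrease as $\rho$ grows. Trigons with disjoint intervals have disjoint filled neighborhoods, each with essential boundary. For such a family, therefore,
\begin{equation}\label{eq:delta}
\sum\delta(\sigma)\le e .
\end{equation}

A vertex of valence $2$ in $\Gamma_\sigma$ lacks one of the three strands. We call the sector where that strand would lie its \emph{slot}. By the Side Rule, a slot for $\kappa_{j+1}$ lies on the $+$ side of the edge at $\kappa_j$ and on the $-$ side of the edge at $\kappa_{j-1}$. In particular, before any path is added, each side of each trunk has exactly one slot.

\begin{lemma}\label{lem:scalene}
If $\sigma$ has Type I or II, then $\rho\le4\delta(\sigma)$.
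\end{lemma}

\begin{proof}
The path $P_s$ uses up the slots at $m\pm s$ and creates slots at $-s$ and $d+s$. So there are always $d$ slots, and $m$ of them have labels less than $m$. Call these the \emph{left} slots.

The two new slots lie on opposite sides of $P_s$. Indeed, in Type I the middle edge of $P_s$ is in arm $1$ and both its ends lack $\kappa_3$. In Type II it is in arm $3$, its end on $\kappa_3$ lacks $\kappa_1$, and its end on $\kappa_1$ lacks $\kappa_3$. It follows that every boundary curve of a neighborhood of $\Gamma_\sigma$ has a slot. So there are at most $d$ such curves, and
\begin{equation}\label{eq:a}
\delta\ge\rho-d .
\end{equation}

For $s<d-m$, the slot at $m+s$ lies on a side of a trunk not yet used. So $P_s$ merges that side with another boundary curve, and the merged curve has a left slot. Unused sides of trunks do not bound disks. Hence
\begin{equation}\label{eq:b}
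\delta\ge\min(\rho,d-m)-m .
\end{equation}

We claim finally that
\begin{equation}\label{eq:c}
\delta\ge\min(\rho,m).
\end{equation}
For this we may assume $\rho\le m$. Then each $P_s$ joins two unused sides, of trunks $a\ni m-s$ and $a'\ni m+s$. Suppose the merged curve bounds a complementary disk. As $\hatF$ is not a torus, $a\ne a'$, and they cobound an annulus $B$ containing $P_s$. In Type II this contradicts Lemma~\ref{lem:mixed}.

In Type I, both trunks are layers of one M\"obius band, and $a$ is the outer one because $m\le d-m$. Let $A$ be the annulus between them in the band, and let $T$ be the torus $A\cup B$. Call the side of $\hatF$ that contains the arc $m-s+\frac12$ of $K$ the upper side. Then $A$ leaves $a$ on the upper side. So near $a$, the torus $T$ separates the upper side of $B$ from the whole lower side of $\hatF$.

Let $\Delta'\subset\Delta_\sigma$ consist of the central trigon, arms $2$ and $3$ as far as $P_s$, and arm $1$ as far as its first edge in $a$. The interior of $\Delta'$ misses $T$. Along the last edge of arm $2$ it abuts $B$ from above, and along the last edge of arm $1$ it abuts $a$ from below. This is impossible, since $T$ separates $M$. So \eqref{eq:c} holds.

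If $\rho\le m$, then $\rho\le\delta$ by \eqref{eq:c}. Otherwise $m\le\delta$. Then \eqref{eq:b} gives $\rho\le2\delta$ or $d-m\le2\delta$. In the last case $d\le3\delta$, and \eqref{eq:a} gives $\rho\le4\delta$.
\end{proof}

Now let $\sigma$ have Type III. Then $P_s$ consists of an edge of arm $1$ from $s$ to $-s$, and a cycle $\gamma_s$ on the vertices $-s$ and $d+s$. Following \cite{BGL}, we call $\gamma_s$ a \emph{gnarl}. It is \emph{simple} if it bounds a disk in $\hatF$, and \emph{wrapping} otherwise. From each side of each trunk grows a \emph{branch}, which is a chain of gnarls $\gamma_s,\gamma_{s+d},\dots$ joined by edges.

By the Side Rule, one side of $\gamma_s$ has as its corners the sector $\kappa_2\kappa_3$ at $d+s$ and the sector $\kappa_3\kappa_1$ at $-s$. No edge of $\Gamma_\sigma$ leaves $\gamma_s$ on that side. Since trunks are essential, the disk of a simple gnarl lies on that side and has no label of $J_\sigma$ in its interior. Lemma~\ref{lem:three} applies to this disk. We call the gnarl \emph{empty} if the disk has no vertex in its interior.

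\begin{lemma}[{cf.\ \cite[Lemma 7.8]{BGL}}]\label{lem:empty}
If $\rho\ge2$, no gnarl of $\sigma$ is empty.
\end{lemma}

\begin{proof}
Suppose $\gamma_s$ is empty, with disk $E$. Let $\Delta_1$ consist of the central trigon, the first bigon of each of arms $1$ and $2$, and arm $3$ as far as $\gamma_s$. Its corners are
\[ [-s,\tfrac32]\text{ on }\kappa_1,\qquad [-\tfrac32,\tfrac32]\text{ on }\kappa_2,\qquad [d-\tfrac32,d+s]\text{ on }\kappa_3 . \]
Let $\Delta_2$ be the part of arm $2$ with corners
\[ [d-\tfrac32,d+s]\text{ on }\kappa_2,\qquad [-s,\tfrac32]\text{ on }\kappa_3 . \]
Push $\Delta_1$ to the $-$ side of $Q$ and $\Delta_2$ to the $+$ side. Join them by $E$ and by two rectangles in $\bdry X$. One rectangle spans the sector $\kappa_3\kappa_1$ over $[-s,\frac32]$, and the other spans the sector $\kappa_2\kappa_3$ over $[d-\frac32,d+s]$.

The result is an embedded disk in $X$. Its boundary consists of the corner $[-\frac32,\frac32]$ on $\kappa_2$ and an arc in $F$. So it flattens three consecutive arcs of $K-\hatF$, contradicting (T2).
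\end{proof}

\begin{lemma}\label{lem:wrapping}
A trigon $\sigma$ of Type III has at most $2\delta(\sigma)$ wrapping gnarls.
\end{lemma}

\begin{proof}
Apart from the inner sides of the gnarls, a neighborhood of $\Gamma_\sigma$ has one boundary curve for each branch. A branch with $k$ wrapping gnarls contributes $k-1$ to $\delta$ if this curve bounds a complementary disk $D$, and $k$ otherwise. When $k=0$ the curve is isotopic to the trunk, so $D$ does not exist. It suffices to show that $D$ does not exist when $k=1$.

Suppose it does. Then the wrapping gnarl is isotopic to the trunk. Any two gnarls of $\sigma$ cobound an annulus made from arms $2$ and $3$. So if $\sigma$ had a simple gnarl, the trunk would bound a disk in $M$, contrary to Lemma~\ref{lem:layers}(2). Hence the branch consists of a single gnarl $\gamma_s$.

A neighborhood of $\Delta_\sigma$ and the arc $J_\sigma$ of $K$ is a genus $2$ handlebody. Its group is $\langle g_1,g_2,g_3\mid g_1g_2g_3\rangle$, where $g_i$ is an edge of arm $i$ directed from $\kappa_i$ to $\kappa_{i+1}$. Read $\bdry D$ from the vertex $s$ using the Side Rule. It goes out to the gnarl, around it, back, and around the trunk, giving
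\[ g_1\cdot g_2^{-1}g_3\cdot g_1^{-1}\cdot g_2^{-2}=g_1g_2^{-2}g_1^{-2}g_2^{-2}. \]
This word is non-zero in homology, so adding a neighborhood of $D$ gives a manifold bounded by a torus. Its group is $\langle g_1,g_2\mid (g_2^2g_1^2)^2=g_1^3\rangle$. By Lemma~\ref{lem:ball} it lies in a ball. It contains the trunk, which contradicts Lemma~\ref{lem:layers}(2).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The count}

\begin{thm}\label{thm:estimate}
A tight surface $\hatF$ meets $K$ at most $541\,e(\hatF)$ times.
\end{thm}

\begin{proof}
We may assume $t>e$. Let $\calB$ be the set of labels that lie in extended Scharlemann cycles of $\Lambda$. Choose a family $\Sigma_1$ of extended Scharlemann cycles whose intervals cover $\calB$. Choose a family $\Sigma_2$ of trigons of Types I, II and III whose intervals cover all labels outside $\calB$ that have an $x$--trigon. Take each family to have as few members as possible, and then the least total length.

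Within each family, no interval lies in the union of the others, and no label lies in three intervals. Also, no two layers of $\Sigma_1$, and no two gnarls of $\Sigma_2$, have the same pair of vertices. For if they did, the two members would have equal or antipodal centers, and one could be discarded or shortened. In particular Lemma~\ref{lem:mixed} applies to any two members of $\Sigma_1$.

Let $\calU$ be the set of labels covered by neither family. By Proposition~\ref{prop:web},
\begin{equation}\label{eq:U}
|\calU|\le (t+e)/4 .
\end{equation}
Put $\nu=2$ if $\calU\neq\emptyset$ and $\nu=3$ otherwise. Each family splits into $\nu$ subfamilies, each having pairwise disjoint intervals.

Call a gnarl of $\Sigma_2$ \emph{good} if it is simple, is not empty, and has a vertex outside $\calB$. Let $G$ be the number of labels outside $\calB$ that lie on good gnarls, and let $z$ be the number of all other labels outside $\calB$. Thus $t=|\calB|+G+z$. Let $N$ be the number of non-empty gaps in those classes of $\Sigma_1$ that have at least three layers.

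\begin{claim}\label{clm:z}
$z\le|\calU|+11\nu e$.
\end{claim}

A label counted by $z$ and not in $\calU$ is one of the $2\rho$ outer labels of a trigon of Type I or II, or lies on a wrapping gnarl, or lies on an empty gnarl. Consider one subfamily of $\Sigma_2$. By Lemmas~\ref{lem:scalene} and \ref{lem:wrapping} and inequality \eqref{eq:delta}, it has at most $8e$ labels of the first two kinds. By Lemma~\ref{lem:empty}, each member has at most one empty gnarl. By Lemma~\ref{lem:mixed}, trunks of different members are not isotopic, so there are at most $\frac32e$ members. This gives at most $3e$ labels of the third kind.

\begin{claim}\label{clm:B}
$|\calB|\le4N+8\nu e$.
\end{claim}

By Lemma~\ref{lem:gaps}, a class with $k$ non-empty gaps has at most $2k+2$ layers. Each subfamily of $\Sigma_1$ has at most $\frac32e$ classes and at most $e$ layers that are not annular. So there are at most $2N+4\nu e$ layers, each with two labels.

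\begin{claim}\label{clm:G}
$G+4N\le\frac73z$.
\end{claim}

First, no layer of $\Sigma_1$ meets a gap of a class with at least three layers. Suppose a layer has an edge in such a gap. All its edges join the same two vertices, and these are not both on one layer of the class. So the whole layer lies in the closure of the gap. This contradicts Lemma~\ref{lem:layers}(1), Lemma~\ref{lem:mixed}, or the definition of a gap. Hence the $N$ gaps are disjoint and contain no label of $\calB$.

Similarly, no layer meets the interior of the disk of a good gnarl. So the labels outside $\calB$ in such a closed disk lie in at most one gap.

Two good gnarls share at most one vertex, so their disks are nested or have disjoint interiors. Suppose a good gnarl $\gamma'$ of $\tau$ lies in the disk of a good gnarl $\gamma$ of $\sigma$. We show that they share a vertex. If not, neither vertex of $\gamma'$ is in $J_\sigma$. The part of $\Gamma_\tau$ from $\gamma'$ to its trunk, trunk included, must pass through a vertex of $\gamma$. That vertex lies between the two vertices of $\gamma'$ in $J_\tau$. So $J_\sigma\subset J_\tau$, contradicting minimality.

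A label lies on at most two gnarls. So the disk of an outermost good gnarl contains $k\le2$ other good gnarls, each through a different one of its vertices. Their disks have disjoint interiors. These $k+1$ gnarls carry at most $k+2$ labels. By Lemma~\ref{lem:three}, the innermost disks among them contain at least $3\max(k,1)\ge k+2$ labels, all counted by $z$.

Let $z_1$ of the labels counted by $z$ lie in disks of good gnarls. We have shown that $G\le z_1$, and that there are at most $z_1/3$ outermost disks. So at most $z_1/3$ of the $N$ gaps contain a label of such a disk. By Lemma~\ref{lem:gaps}, each of the others contains at least two of the remaining $z-z_1$ labels. Hence
\[ G+4N\le z_1+\tfrac43z_1+2(z-z_1)\le\tfrac73z , \]
which proves Claim~\ref{clm:G}.

\smallskip
The three claims give
\[ t\le\tfrac{10}3z+8\nu e\le\tfrac{10}3|\calU|+\tfrac{134}3\nu e . \]
If $\calU=\emptyset$, then $t\le134e$. Otherwise $\nu=2$, and \eqref{eq:U} gives $t\le\frac56(t+e)+\frac{268}3e$. That is, $t\le541e$.
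\end{proof}

\subsection{Amalgamation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the minimal position of \S\ref{sec:positions}. By Lemma~\ref{lem:tight} and Theorem~\ref{thm:estimate}, each component $\hatF$ of $\calF$ meets $K$ at most $541e(\hatF)$ times. Likewise a thick level in $M_i$ meets $K$ at most $541e(H_i)$ times.

There is no thin level in $M_i$, so there the minima of $K$ all lie below its maxima. The number of points on a level of $M_i$ is therefore greatest at the thick level or at $\bdry_\pm M_i$. It is always at most $541e(H_i)$.

Sweep out $M_1,\dots,M_n$ in turn. This gives a Morse function on $M$ in which, as far as $K$ is concerned, each level consists of a level of one piece and some components of $\calF$. The sum of the numbers $e$ of these surfaces is at most $2g-2$. So each level meets $K$ at most $541(2g-2)=2w(g)$ times. The number of thick levels is at most the number of pieces that $K$ meets.

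That number is at most $n\le g-1$. It is $1$ if $S$ is strongly irreducible. It is also $1$ if $p/q$ is not a boundary slope, for then the $K$--incompressible surface $\calF$ misses $K$.

Finally, by general position $K$ misses the descending manifolds of the critical points of $M$ of index $0$ and $1$, and the ascending manifolds of those of index $2$ and $3$. So we can lower the former and raise the latter without changing the function on $K$. This is amalgamation, and it leaves $K$ in Morse position with respect to $S$, satisfying (1) and (2). Such a position has at most $\ell\,w(g)$ maxima.
\end{proof}

\section{Tunnel number}\label{sec:tunnel}

We use a theorem of Schultens \cite{Sc}. Suppose that a closed essential surface $P$ cuts $M$ into $M^1,\dots,M^k$. Let $n_j$ be the largest number of disjoint, non-parallel, essential annuli in $M^j$. Then
\begin{equation}\label{eq:sch}
\sum_j g(M^j)\le5g(M)+k+4e(P)+4\sum_jn_j .
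\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tunnel}]
Put $g=g(M)$. We may assume that $K'$ is non-trivial, so that $g\ge1$ by \cite{CGLS}. Thus it suffices to prove $t(K')=O(g)$, where all implied constants are universal.

\smallskip
\noindent\textbf{Case I:} $K'$ is hyperbolic. If $M$ is toroidal or Seifert fibered, then $t(K')$ is bounded by a constant \cite[Theorem 8.1 and Remarks 1.2, 1.4]{BGL}. So let $M$ be hyperbolic, and take the position of \S\ref{sec:positions} for a splitting of genus $g$. If $K$ misses $\calF$, the proof of Theorem~\ref{thm:main} gives $br_S(K)\le w(g)$, and so $t(K')\le g+w(g)-1$.

Otherwise some component of $\calF$ gives an essential surface $F\subset X$ with $e(F)=O(g)$. It cuts $X$ into $X_1$ and $X_2$. Compress each $\bdry X_i$ maximally in $X_i$, discard spheres, and call the resulting surface $P$. Then $e(P)\le2e(F)$, and $P$ is incompressible in $M$ by Lemma~\ref{lem:closed}. Each $X_i$ is a boundary connected sum of a handlebody and some of the pieces $M^j$ into which $P$ cuts $M$.

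Drilling at most $\sum g(M^j)$ tunnels therefore makes both $X_i$ handlebodies. Drilling $e(F)+1$ more cuts $F$ down to a disk. So
\[ t(K')\le e(F)+1+\sum g(M^j). \]

By \eqref{eq:sch} it remains to bound the $n_j$. The boundary curves of disjoint essential annuli in $M^j$ fall into at most $\frac32e(\bdry M^j)$ isotopy classes. Adjoin to the annuli the parts of $\bdry M^j$ between parallel curves. As $M$ is hyperbolic, each component of the result lies vertically in a fibered solid torus in $M^j$. A fibered solid torus that meets $\bdry M^j$ in $v$ annuli contains at most $2v$ disjoint, non-parallel, essential vertical annuli. So $n_j\le3e(\bdry M^j)$, and $t(K')=O(g)$.

\smallskip
\noindent\textbf{Case II:} no essential torus of $X$ compresses in $M$. Torus knots have tunnel number one, so by Case I we may assume that $K'$ is a satellite. Let $Y$ be the JSJ piece of $X$ containing $\bdry X$, and let $E_1,\dots,E_r$ be the components of $X-Y$.

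Apply \eqref{eq:sch} to the tori $\bdry E_i$. By \cite{SS}, the number of JSJ pieces of $M$ is $O(g)$, and so is the total complexity of its Seifert pieces. Essential annuli in the $M^j$ are vertical in Seifert pieces, so $k$ and $\sum n_j$ are $O(g)$. Hence
\[ r+g(Y(p/q))+\sum g(E_i)=O(g). \]
Amalgamation gives $g(X)\le g(Y)+\sum g(E_i)$, so it remains to bound $g(Y)$. If $Y$ is Seifert fibered, then $g(Y)\le r+2$.

Suppose $Y$ is hyperbolic. Re-embed it in $S^3$, with the same meridian on $\bdry X$, as the exterior of a knot together with an $r$--component unlink. Perform surgeries $1/m_1,\dots,1/m_r$ on the unlink, choosing the $m_i$ successively large. Each filling is then hyperbolic. Each lowers the Heegaard genus by at most one, because the core of a sufficiently long filling is isotopic into every Heegaard surface of bounded genus \cite{Ri}.

We obtain a hyperbolic knot $K''$ in $S^3$ with $g(Y)\le t(K'')+1+r$. It has a surgery of denominator $q$ which is a filling of $Y(p/q)$. By Case I, $t(K'')=O(g)$.

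\smallskip
\noindent\textbf{Case III:} some essential torus of $X$ compresses in $M$. Since $q\ge2$, every such torus cobounds a cable space with $\bdry X$ \cite[Theorem 2.0.1]{CGLS}. So $K'$ is a cable of a knot $J$, with winding number $v$ say, and $M=J(p/qv^2)$ \cite{Go83}. No essential torus in the exterior of $J$ compresses in $M$, so Case II applies to $J$. Since $t(K')\le t(J)+1$, the theorem follows.
\end{proof}

\end{document}
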